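# Supersonic Euler–Poisson flows with vorticity in three dimensions, and the exact set of stable nozzle lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one-dimensional supersonic solutions of the steady Euler–Poisson system are structurally stable in two- and three-dimensional nozzles of arbitrary smooth cross-section. The perturbations may carry vorticity, and no symmetry is assumed. The result holds for every length over which the background stays supersonic, except for a locally finite set determined by a linear ODE. At each exceptional length the stability estimate is false.

## 1. Introduction

### 1.1 The problem

Let $d\in\{1,2\}$. Let $D$ be a bounded connected smooth domain in $\mathbb R^d$, or a flat torus, in which case all conditions on $\partial D$ are void. Put $\Omega=(0,L)\times D$, with points $(x,y)$, wall $\Sigma=[0,L]\times\partial D$ and outer wall normal $n$. We consider

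$$
\operatorname{div}(\rho\mathbf u)=0,\quad \operatorname{div}(\rho\mathbf u\otimes\mathbf u)+\nabla p=\rho\nabla\Phi,\quad \operatorname{div}(\rho\mathbf uK)=0,\quad \Delta\Phi=\rho-b. \tag{1.1}
$$

Here $\mathbf u=(u,w)\in\mathbb R\times\mathbb R^d$, $\gamma>1$, and

$$
p=S\rho^\gamma,\qquad c^2=\frac{\gamma p}{\rho},\qquad K=\frac{|\mathbf u|^2}2+\frac{c^2}{\gamma-1}-\Phi .
$$

The fluid unknown is $U=(p,\mathbf u,S)$, and $\rho=\rho(U)$. A *classical solution* has $U\in C^1(\bar\Omega)$, $\Phi\in C^2(\bar\Omega)$, $p,S>0$ and $u>c$.

Fix $S_0,b_0,\rho_0>0$, $E_0\in\mathbb R$ and $u_0>c_0:=(\gamma S_0\rho_0^{\gamma-1})^{1/2}$, and put $J=\rho_0u_0$. The *background* $(\bar U,\bar\Phi)(x)$ is the solution with $b=b_0$, $S=S_0$, $K=0$, $w=0$, $\bar u=J/\bar\rho$, $\bar\Phi'=\bar E$, and

$$
\bar\rho'=-\frac{\bar\rho\bar E}{\bar u^2-\bar c^2},\qquad \bar E'=\bar\rho-b_0,\qquad(\bar\rho,\bar E)(0)=(\rho_0,E_0).
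$$

Let $[0,T)$, $T\le\infty$, be the maximal interval on which it is supersonic.

For $\iota\in\{0,1\}$ we impose

$$
\begin{aligned}
(u,w,S,K,\Phi_x)&=(u_{\rm en},w_{\rm en},S_{\rm en},K_{\rm en},E_{\rm en})&&\text{at }x=0,\\
w\cdot n=\partial_n\Phi&=0&&\text{on }\Sigma,\\
\partial_x^\iota\Phi&=\Phi_{\rm ex}&&\text{at }x=L.
\end{aligned}\tag{1.2}
$$

Thus the exit datum is the potential if $\iota=0$, and the normal electric field if $\iota=1$.

### 1.2 Known results

Bae, Duan, Xiao and Xie [1] proved structural stability for $D=(-1,1)$, $\iota=0$ and $L\le\bar L$. The bound $\bar L$ comes from an energy multiplier. For a periodic background it is less than one period.

Bae and Park treated three-dimensional potential flow in a rectangular nozzle [2]. In [3], for $\iota=1$ and $E_0=0$, they treated potential flow with an arbitrary smooth cross-section, and axisymmetric rotational flow in a circular cylinder. Both papers again assume an upper bound on $L$. Other geometries are studied in [4–7], where the rotational flows depend on two variables only.

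The problem with vorticity in a three-dimensional cylinder of arbitrary cross-section is posed in [2, Remark 1.8]. Wang and Zhang [4, Remark 2.7] identify a possible loss of derivatives as the obstacle to general three-dimensional rotational flow. To my knowledge this problem has remained open, and the admissible lengths have not been determined even for $d=1$.

### 1.3 New results

Write $\|\cdot\|$ for the norm of $L^2(D)$. Set

$$
[f(x)]_m=\sum_{|\alpha|\le m}\|\partial_{x,y}^\alpha f(x,\cdot)\|,\qquad \|f\|_{X^m}=\operatorname*{ess\,sup}_{0<x<L}\,[f(x)]_m,\qquad \|f\|_{Y^m}=\int_0^L[f(x)]_m\,dx .
$$

Then $X^m\subset H^m(\Omega)\subset Y^m\subset X^{m-1}$ and $X^3\subset C^1(\bar\Omega)$. If $f\in Y^m$, its derivatives of order less than $m$ belong to $C([0,L];L^2(D))$.

The size of the data is

$$
\begin{aligned}
\sigma={}&\|(u_{\rm en}-u_0,w_{\rm en},S_{\rm en}-S_0,K_{\rm en})\|_{H^3(D)}+\|E_{\rm en}-E_0\|_{H^{5/2}(D)}\\
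&+\|\Phi_{\rm ex}-\bar\Phi^{(\iota)}(L)\|_{H^{7/2-\iota}(D)}+\|b-b_0\|_{H^2(\Omega)}.
\end{aligned}
$$

On $\partial D$ we assume

$$
w_{\rm en}=0,\qquad \partial_nw_{\rm en}\parallel n,\qquad \partial_n(u_{\rm en},S_{\rm en},K_{\rm en},\operatorname{div}_yw_{\rm en},E_{\rm en},\Phi_{\rm ex})=0. \tag{1.3}
$$

These conditions are implied by the edge conditions of [1] and of [3].

For $\lambda\ge0$ let $(h,q)(x;\lambda)$ solve

$$
\begin{gathered}
h''=\lambda h+\frac{\bar uq-\bar\rho h}{\bar u^2-\bar c^2},\qquad \Big(\frac{q'}{\bar\rho}\Big)'=\lambda\,\frac{\bar uh-\bar c^2q/\bar\rho}{\bar u^2-\bar c^2},\\
h(0)=1,\qquad q(0)=J/c_0^2,\qquad h'(0)=q'(0)=0.
\end{gathered}\tag{1.4}
$$

Let $(e_j)_{j\ge0}$ be an orthonormal basis of Neumann eigenfunctions of $-\Delta_y$ on $D$, with eigenvalues $\lambda_j$. The set of *resonant lengths* is

$$
\mathcal R_\iota=\{L\in(0,T):\ \partial_x^\iota h(L;\lambda_j)=0\text{ for some }j\}.
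$$

**Theorem 1.** For every background, every $D$ as above and $\iota\in\{0,1\}$, the following hold.

**(a)** The set $\mathcal R_\iota\cap(0,L_1]$ is finite for every $L_1<T$.

**(b)** Let $L\in(0,T)\setminus\mathcal R_\iota$. There are $\sigma_0,\delta,C>0$ such that, if (1.3) holds and $\sigma\le\sigma_0$, then (1.1)–(1.2) has a classical solution with

$$
\|U-\bar U\|_{X^3}+\|\Phi-\bar\Phi\|_{Y^4}+\|\Phi-\bar\Phi\|_{C^2(\bar\Omega)}\le C\sigma .
$$

It is the only classical solution with $\|(U-\bar U,\Phi-\bar\Phi)\|_{C^1(\bar\Omega)}\le\delta$.

**(c)** Let $L\in\mathcal R_\iota$, with $\partial_x^\iota h(L;\lambda_j)=0$. Take the background data, except that $\Phi_{\rm ex}=\bar\Phi^{(\iota)}(L)+\varepsilon e_j$. There is no sequence $0\ne\varepsilon\to0$ along which classical solutions exist with $\|(U-\bar U,\Phi-\bar\Phi)\|_{C^1(\bar\Omega)}=O(|\varepsilon|)$.

Part (b) solves the three-dimensional problem of [2] for smooth cross-sections. Compared with [3], it also removes the assumption $E_0=0$, the boundary conditions on $b$, and the weights in the estimate of $U$ at the exit.

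Parts (a)–(c) determine the stable lengths exactly, which is new already in the setting of [1]. By (c), every length covered by [1] or [3] is nonresonant. Rectangular cross-sections are treated in Section 7.

**Theorem 2.** Fix $\gamma,S_0,b_0,u_0$ with $u_0^2>\gamma S_0b_0^{\gamma-1}$, and let $(\rho_0,E_0)$ vary.

**(a)** For the constant background $(\rho_0,E_0)=(b_0,0)$, the set $\mathcal R_0$ is empty, while $\mathcal R_1$ contains every positive integer multiple of $\pi\sqrt{(u_0^2-c_0^2)/b_0}$.

**(b)** Given $L_1<\infty$, we have $T=\infty$ and $\mathcal R_0\cap(0,L_1]=\emptyset$ for all $(\rho_0,E_0)$ close enough to $(b_0,0)$.

**(c)** If $(\rho_0,E_0)\ne(b_0,0)$ is close enough to $(b_0,0)$, then for each $\iota$ there are infinitely many $L\in\mathcal R_\iota$ at which uniqueness fails in every $C^1$ neighbourhood of the background.

**Method.** We do not decompose the velocity. For a given potential, we solve the full Euler equations as a symmetric hyperbolic system in $x$, with no loss of derivatives. The Poisson equation then gains a derivative, so the coupling is compact and the Fredholm alternative replaces the multiplier. The $L^1$ norm in $Y^4$ accommodates the edge singularities of $\Phi$ and is all that the hyperbolic estimate needs.

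Two devices at the wall are taken from the theory of unsteady flow, in particular from Schochet [9]: recovering normal derivatives from the vorticity, and regularizing to a noncharacteristic boundary.

## 2. The resonant lengths

**Proof of Theorem 1(a).** Fix $L_1<T$. Put $k=\sqrt\lambda\ge1$ and $\mu=\max_{[0,L_1]}|h(x)|/\cosh kx\ge1$. The constants below do not depend on $k$.

With $\beta=\bar c^2/(\bar u^2-\bar c^2)$, the second equation of (1.4) reads

$$
q''=\frac{\bar\rho'}{\bar\rho}q'-k^2\beta q+\frac{k^2Jh}{\bar u^2-\bar c^2}.
$$

Hence $\mathcal A=(\beta q^2+q'^2/k^2)^{1/2}$ satisfies $(\mathcal A^2)'\le C\mathcal A^2+Ck|h|\mathcal A$. Gronwall's inequality gives

$$
|q(x)|\le C\Big(1+k\int_0^x|h|\Big)\le C\mu\cosh kx .
$$

So $|h''-k^2h|\le C\mu\cosh kx$, and variation of constants yields

$$
k\,|h-\cosh kx|+|h'-k\sinh kx|\le C\mu\,x\cosh kx .
$$

Thus $\mu\le1+C\mu/k$, so $\mu\le2$ for large $k$. Since $x\cosh kx\le(L_1+1/k)\sinh kx$, there is $\lambda_*$ such that

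$$
h>0\ \text{ and }\ h'>0\quad\text{on }(0,L_1]\quad\text{for all }\lambda\ge\lambda_*. \tag{2.1}
$$

Only finitely many $\lambda_j$ lie below $\lambda_*$. For each of them, $h$ is real-analytic on $[0,L_1]$, with $h(0)=1$ and $h''(0)=\lambda_j+\rho_0/c_0^2>0$. So $h$ and $h'$ have finitely many zeros there. ∎

**Proof of Theorem 2.** (a) For the constant background put $r=h''-\lambda h$. From (1.4),

$$
r''=-\omega^2r,\qquad r(0)=\frac{b_0}{c_0^2},\qquad r'(0)=0,\qquad\text{where }\ \omega^2=\frac{\lambda c_0^2+b_0}{u_0^2-c_0^2}.
$$

Therefore, with $k=\sqrt\lambda\ge0$,

$$
h=\cosh kx+\frac{b_0}{c_0^2}\,\frac{\cosh kx-\cos\omega x}{k^2+\omega^2}\ \ge\ 1 .
$$

For the eigenvalue $\lambda=0$, the derivative $h'$ is a multiple of $\sin\omega x$. This proves (a).

(b) One-dimensional flows with mass flux $J$, entropy $S_0$ and $K=0$ solve $\Phi''=\varrho(J,\Phi)-b_0$. Here $\varrho$ is the supersonic root of Bernoulli's relation, and

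$$
\varrho_\Phi=-\frac{\rho}{u^2-c^2}<0,\qquad \varrho_J=\frac{u}{u^2-c^2}. \tag{2.2}
$$

The equilibrium $\varrho=b_0$ is thus the bottom of a nondegenerate potential well. Nearby backgrounds are periodic and have $T=\infty$.

The threshold $\lambda_*$ in (2.1) is locally uniform in $(\rho_0,E_0)$. For $\lambda\le\lambda_*$, positivity of $h$ on $[0,L_1]$ follows from (a) by continuous dependence.

(c) By the Morse lemma, the period is a smooth function of $J$ and of the energy above the bottom of the well. At zero energy it equals

$$
P_0(J)=2\pi\sqrt{(J^2b_0^{-2}-\gamma S_0b_0^{\gamma-1})/b_0}.
$$

Let $\Phi(x;a)$ be the solution with inlet density $a$, inlet velocity $u_0$ and inlet field $E_0$, so that its mass flux is $au_0$. Let $P(a,E_0)$ be its period.

The energy is nonnegative and vanishes at $(a,E_0)=(b_0,0)$, so its gradient vanishes there. Hence $P_a(b_0,0)=u_0P_0'(b_0u_0)>0$. Consequently $\kappa:=(P_a/P)(\rho_0,E_0)>0$ for $(\rho_0,E_0)$ near $(b_0,0)$.

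By (2.2) and (1.4), $\partial_a\Phi(x;\rho_0)=(c_0^2/\rho_0)h(x;0)$. Write $\partial_x^\iota\Phi(x;a)=\phi(x/P(a,E_0),a)$, with $\phi$ smooth and $1$-periodic in its first argument. At $a=\rho_0$ this gives

$$
\partial_a\partial_x^\iota\Phi=-\kappa x\bar E^{(\iota)}(x)+O(1),\qquad \partial_a^2\partial_x^\iota\Phi=\kappa^2x^2\bar E^{(\iota+1)}(x)+O(1+x).
$$

The periodic function $\bar E^{(\iota)}$ takes both signs. So the first expression has arbitrarily large zeros $L$. These belong to $\mathcal R_\iota$ and satisfy $\bar E^{(\iota)}(L)=O(1/L)$.

Since $\bar E''=\varrho_\Phi\bar E$ and $\bar E\not\equiv0$, the periodic pair $(\bar E^{(\iota)},\bar E^{(\iota+1)})$ stays away from zero. Thus the second expression is nonzero at all large such $L$, and $a\mapsto\partial_x^\iota\Phi(L;a)$ has a strict local extremum at $\rho_0$. It therefore takes equal values at points $a_-<\rho_0<a_+$ arbitrarily close to $\rho_0$. The two corresponding flows have the same data (1.2). ∎

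## 3. The linear hyperbolic problem

From now on $L<T$ is fixed. For $V=(\pi,\mathbf v,s)$ set

$$
\mathcal L_UV=M(U)(\mathbf u\cdot\nabla)V+\mathcal CV,\qquad M(U)=\operatorname{diag}\big((\gamma p)^{-1},\rho I_{d+1},1\big),\qquad \mathcal CV=(\operatorname{div}\mathbf v,\nabla\pi,0).
$$

Write $\mathcal L_U=\sum_{i=0}^dA^i(U)\partial_i$, where $\partial_0=\partial_x$. The matrices $A^i$ are symmetric, and $A^0$ is positive definite when $u>c$. Put $\bar{\mathcal L}=\mathcal L_{\bar U}$ and $G\Phi=(0,\nabla\Phi,0)$.

For classical solutions, the first three equations of (1.1) are equivalent to $\mathcal L_UU=\rho\,G\Phi$. In terms of $V=U-\bar U$ and $\Psi=\Phi-\bar\Phi$ they read

$$
\mathcal L_{\bar U+V}V-BV=Q(x,V)+\rho(\bar U+V)\,G\Psi . \tag{3.1}
$$

The smooth matrix $B(x)$ and the smooth remainder $Q=O(|V|^2)$ are defined by $BV+Q=\rho(\bar U+V)G\bar\Phi-\mathcal L_{\bar U+V}\bar U$.

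We say that $V$ satisfies the *slip condition* if $\mathbf v\cdot n=0$ on $\Sigma$. The boundary matrix $A^n=\sum n_iA^i$ satisfies

$$
A^n(U)V\cdot V=(w\cdot n)\,M(U)V\cdot V+2\pi\,\mathbf v\cdot n. \tag{3.2}
$$

Suppose that $\tilde U$ is $C^1$-close to $\bar U$ and $\tilde w\cdot n\ge0$ on $\Sigma$. For $W\in H^1(\Omega)$ satisfying the slip condition, integration by parts and Gronwall's inequality give

$$
\|W(x)\|\le C\Big(\|W(0)\|+\int_0^x\|\mathcal L_{\tilde U}W\|\Big). \tag{3.3}
$$

The same holds for $\mathcal L_{\tilde U}-B$. It also holds for the scalar operator $\tilde{\mathbf u}\cdot\nabla$, with no boundary condition.

Since $d\le2$, the embeddings $H^2(D)\subset L^\infty$ and $H^1(D)\subset L^4$ give

$$
\begin{gathered}
[fg]_m\le C[f]_2[g]_m\quad(m\le2),\qquad [fg]_3\le C[f]_3[g]_3,\\
\|\partial^\alpha(fg)-f\partial^\alpha g\|\le C[f]_3[g]_{m-1}\quad(1\le|\alpha|\le m\le3).
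\end{gathered}\tag{3.4}
$$

**Lemma 3.** There is $\delta_0>0$ with the following property. Let $\|\tilde U-\bar U\|_{X^3}\le\delta_0$, with $\tilde w\cdot n\ge0$ on $\Sigma$, and let $0\le m\le3$. If $V\in H^{m+1}(\Omega)$ satisfies the slip condition and $\mathcal L_{\tilde U}V-BV=f$, then

$$
\|V\|_{X^m}\le C\big(\|V(0)\|_{H^m(D)}+\|f\|_{Y^m}\big). \tag{3.5}
$$

*Proof.* The case $m=0$ is (3.3). Let $m\ge1$.

*Tangential derivatives.* Let $\nu=(0,\nu_1,\dots,\nu_d)(y)$ be a smooth extension of $n$, with $\nu=0$ on a torus. Put $\partial_\nu=\nu\cdot\nabla$ and, for $0\le i\le d$,

$$
Z_i=\partial_i-\nu_i\partial_\nu,\qquad \hat Z_iV=Z_iV+\big(0,(\mathbf v\cdot Z_i\nu)\nu,0\big).
$$

The fields $Z_i$ are tangent to $\Sigma$. The normal velocity of $\hat Z_iV$ on $\Sigma$ is $Z_i(\mathbf v\cdot\nu)$, so $\hat Z_i$ preserves the slip condition. A product $\hat Z^I$ of at most $m$ of these operators has scalar principal part. Hence (3.4) gives

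$$
\|\mathcal L_{\tilde U}\hat Z^IV\|\le C([f]_m+[V]_m). \tag{3.6}
$$

*Vorticity and entropy.* Let $\omega_{ki}=\partial_kv_i-\partial_iv_k$ and $\Theta V=(\omega,\nabla s)$. Take the curl of the velocity equations, which removes $\nabla\pi$, and the gradient of the last equation. By (3.4), $[\tilde{\mathbf u}\cdot\nabla\Theta V]_{m-1}\le C([f]_m+[V]_m)$. Commuting derivatives once more,

$$
\|\tilde{\mathbf u}\cdot\nabla\partial^\alpha\Theta V\|\le C([f]_m+[V]_m)\qquad(|\alpha|\le m-1). \tag{3.7}
$$

*Normal derivatives.* We have $\partial_i=Z_i+\nu_i\partial_\nu$, as well as

$$
\partial_\nu v_i=\sum_k\nu_k(\omega_{ki}+Z_iv_k)+\nu_i\Big(\operatorname{div}\mathbf v-\sum_kZ_kv_k\Big),\qquad \mathcal CV=\bar{\mathcal L}V-\bar uM(\bar U)\hat Z_0V .
$$

So $\nabla V$ is a linear combination, with smooth coefficients, of $V$, $\hat Z_iV$, $\Theta V$ and $\bar{\mathcal L}V$. We claim that

$$
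[V]_m\le C\Big(\sum_{|I|\le m}\|\hat Z^IV\|+[\Theta V]_{m-1}+[\bar{\mathcal L}V]_{m-1}+[V]_{m-1}\Big). \tag{3.8}
$$

For $m=1$ this is immediate. For $m>1$, differentiate the linear combination $m-1$ times and apply the case $m-1$ to $\hat Z_iV$. This proves the claim, because $\Theta\hat Z_i-Z_i\Theta$ and $\bar{\mathcal L}\hat Z_i-Z_i\bar{\mathcal L}$ are first-order operators with smooth coefficients.

*Conclusion.* By (3.4),

$$
[\bar{\mathcal L}V]_{m-1}\le[f]_{m-1}+C[V]_{m-1}+C\delta_0[V]_m,
$$

and the last term can be absorbed in (3.8). Next,

$$
[V(x)]_{m-1}\le[V(0)]_{m-1}+\int_0^x[V]_m,\qquad [f(x)]_{m-1}\le C\|f\|_{Y^m}.
$$

Solving the equation for $\partial_xV$ and differentiating gives $[V(0)]_m\le C(\|V(0)\|_{H^m}+[f(0)]_{m-1})$. Apply (3.3) to (3.6) and (3.7), and insert the results in (3.8):

$$
[V(x)]_m\le C\Big(\|V(0)\|_{H^m}+\|f\|_{Y^m}+\int_0^x[V]_m\Big).
$$

Gronwall's inequality finishes the proof. ∎

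Given $V^{(0)}\in H^3(D)$ and $f\in Y^3$, the equation determines formal values $V^{(j)}=\partial_x^jV(0)\in H^{3-j}(D)$ for $j=1,2$. We call the data *compatible* if $\mathbf v^{(j)}\cdot n=0$ on $\partial D$ for $j=0,1,2$.

**Lemma 4.** Let $\|\tilde U-\bar U\|_{X^3}$ be small enough, with $\tilde w\cdot n=0$ on $\Sigma$. For compatible data, the problem $\mathcal L_{\tilde U}V-BV=f$, $V(0)=V^{(0)}$, with the slip condition, has a unique solution $V\in X^3$. It satisfies (3.5) with $m=3$.

*Proof.* We use the following case of the theorem of Rauch and Massey [8]. Consider a symmetric hyperbolic system with smooth coefficients and invertible boundary matrix. Let the boundary condition be given by a smoothly varying subspace that is maximal among those on which the boundary matrix is positive definite. If the data are smooth and compatible to orders $0,\dots,3$, then there is a solution in $\bigcap_{j\le4}C^j([0,L];H^{4-j}(D))$. On a torus one uses the standard Cauchy theory instead.

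*Regularization.* By extension and mollification choose smooth $\tilde U_k$, $f_k$ and $V_k^{(0)}$ such that $\tilde U_k\to\tilde U$ in $H^3(\Omega)$, $f_k\to f$ in $Y^3$, $V_k^{(0)}\to V^{(0)}$ in $H^3(D)$, and $\|\tilde U_k-\bar U\|_{X^3}$ stays small. By adding to $\tilde w_k$ a multiple of $\nu$ that tends to zero, we arrange that $\tilde w_k\cdot n>0$ on $\Sigma$.

By (3.2), the block of $A^n(\tilde U_k)$ acting on $(\pi,\mathbf v\cdot n)$ has determinant $(\tilde w_k\cdot n)^2/\tilde c_k^2-1<0$, and the complementary block is positive definite. So $A^n$ is invertible with exactly one negative eigenvalue. It is positive definite on the hyperplane $\mathbf v\cdot n=0$.

*Restoring compatibility.* The formal derivatives of the regularized problem satisfy $V_k^{(j)}\to V^{(j)}$ in $H^{3-j}(D)$ for $j\le2$. Hence $\mathbf v_k^{(j)}\cdot n\to0$ in $H^{5/2-j}(\partial D)$.

Let $N=(A^0)^{-1}A^n$. Suppose we add to $V_k^{(0)}$ a smooth $g$ whose normal derivatives of order less than $j$ vanish on $\partial D$. Then $V_k^{(i)}|_{\partial D}$ is unchanged for $i<j$, and $V_k^{(j)}|_{\partial D}$ changes by $(-N)^j\partial_n^jg$.

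At the background, the pressure component of $NV$ is a positive multiple of $\mathbf v\cdot n$, and the normal velocity of $NV$ is $\pi/J$. Let $\xi_j=(0,n,0)$ for even $j$ and $\xi_j=(1,0,0)$ for odd $j$. For the coefficients $\tilde U_k$, the normal velocity $a_{jk}$ of $(-N)^j\xi_j$ is then bounded away from zero and bounded in $H^{5/2}(\partial D)$, uniformly in $k$.

For $j=0,1,2,3$ in turn, add such a $g$ with

$$
\partial_n^jg=-a_{jk}^{-1}(\mathbf v_k^{(j)}\cdot n)\,\xi_j\quad\text{on }\partial D .
$$

For $j\le2$, the inverse trace theorem lets us take $g\to0$ in $H^3(D)$ as $k\to\infty$. For $j=3$, multiply the prescribed boundary function by $t^3\vartheta(t/\tau)/6$, where $t$ is the signed distance to $\partial D$ and $\vartheta$ is a cutoff equal to $1$ near $0$. For fixed $k$, the $H^3$ norm of this correction is $O(\tau^{1/2})$, so it can be made less than $1/k$.

*Passing to the limit.* The regularized problems now have solutions $V_k\in H^4(\Omega)$. Lemma 3 bounds them in $X^3$. A weak limit solves the original problem and satisfies (3.5). Uniqueness follows from (3.3). ∎

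## 4. The Euler equations with a given potential

Let $\mathcal Y=\{\Psi\in Y^4:\partial_n\Psi=0\text{ on }\Sigma\}$. Given $\Psi\in\mathcal Y$, the inlet conditions on $(u,w,S,K)$ determine $V(0)$, the pressure being found from

$$
\frac{\gamma}{\gamma-1}S_{\rm en}^{1/\gamma}p^{1-1/\gamma}=K_{\rm en}+\bar\Phi(0)+\Psi(0)-\frac{u_{\rm en}^2+|w_{\rm en}|^2}{2}. \tag{4.1}
$$

The linearization of (3.1) and (4.1), with unperturbed inlet data, is

$$
\bar{\mathcal L}V^\ell-BV^\ell=\bar\rho\,G\Psi,\qquad V^\ell(0)=(\rho_0\Psi(0),0,0). \tag{4.2}
$$

Both problems are always taken with the slip condition.

**Lemma 5.** Assume (1.3), and let $\Psi\in\mathcal Y$ with $\eta:=\sigma+\|\Psi\|_{Y^4}$ small. Then the formal derivatives $V^{(j)}$ of the nonlinear problem satisfy $\mathbf v^{(j)}\cdot n=0$ on $\partial D$ for $j=0,1,2$. The data of (4.2) are compatible for every $\Psi\in\mathcal Y$.

*Proof.* All quantities are evaluated at $x=0$. Call $\phi\in H^2(D)$ *Neumann* if $\partial_n\phi=0$ on $\partial D$. Smooth functions of Neumann functions are Neumann.

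Since $\Psi\in C^1([0,L];H^2(D))$, both $\Phi$ and $\Phi_x$ are Neumann. By (1.3) and (4.1), so are $u,S,p,\rho$ and $\operatorname{div}_yw$. If $\phi\in H^3(D)$ is Neumann, then so is $w\cdot\nabla_y\phi$, because $w=0$ and $\partial_nw\parallel n$ on $\partial D$. The invertible system

$$
up_x+\gamma pu_x=-w\cdot\nabla_yp-\gamma p\operatorname{div}_yw,\qquad p_x+\rho uu_x=\rho\Phi_x-\rho\,w\cdot\nabla_yu
$$

therefore shows that $p_x$ is Neumann.

The transverse momentum equation is

$$
\rho uw_x+\rho(w\cdot\nabla_y)w+\nabla_yp=\rho\nabla_y\Phi .
$$

Its normal component gives $w_x\cdot n=0$ on $\partial D$. So $w_x$ is tangent to $\partial D$, along which $w$ vanishes, and hence $(w_x\cdot\nabla_y)w=0$ there. Differentiating the equation in $x$ and taking the normal component now gives

$$
\rho u\,w_{xx}\cdot n=-\partial_np_x+\rho_x\partial_n\Phi+\rho\,\partial_n\Phi_x=0 .
$$

For (4.2), write $\mathbf v=(v,z)$. At $x=0$, both $\pi$ and $\pi_x$ are linear combinations of $\Psi$ and $\Psi_x$ with constant coefficients. The equation $Jz_x=\nabla_y(\bar\rho\Psi-\pi)$ and its $x$-derivative give the claim. ∎

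By Lemmas 4 and 5, $\Psi\mapsto V^\ell(\Psi)$ is a bounded linear map $\mathcal Y\to X^3$.

**Proposition 6.** Under the assumptions of Lemma 5, equation (3.1) with the inlet and slip conditions has a solution $V=V(\Psi)\in X^3$, and

$$
\|V(\Psi)\|_{X^3}\le C\eta,\qquad \|V(\Psi)-V^\ell(\Psi)\|_{X^2}\le C(\sigma+\eta^2). \tag{4.3}
$$

*Proof.* We have $\|V^{(0)}\|_{H^3}+\|V^{(1)}\|_{H^2}\le C\eta$. Let $\mathcal S$ be the set of $\tilde V\in X^3$ that satisfy the slip condition and

$$
\|\tilde V\|_{X^3}\le C_1\eta,\qquad \tilde V(0)=V^{(0)},\qquad \partial_x\tilde V(0)=V^{(1)} .
$$

By weak compactness, $\mathcal S$ is complete in the metric of $X^0$.

*The set $\mathcal S$ is nonempty for large $C_1$.* For $\phi\in H^2(D)$, extend $\phi$ boundedly to $\mathbb R^d$ (no extension is needed on a torus) and put $\mathcal E\phi=xe^{-x\sqrt{1-\Delta_y}}\phi$. For $\phi\in H^2\cap H^1_0$, define $\mathcal E_0\phi$ by the same formula with the Dirichlet Laplacian of $D$. By the spectral theorem both maps are bounded into $X^3$, and both functions have value $0$ and $x$-derivative $\phi$ at $x=0$. Hence $\mathcal S$ contains

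$$
V^{(0)}+\mathcal EV^{(1)}+\Big(0,\big(\mathcal E_0(\mathbf v^{(1)}\cdot\nu)-(\mathcal E\mathbf v^{(1)})\cdot\nu\big)\nu,0\Big).
$$

*Iteration.* For $\tilde V\in\mathcal S$ consider

$$
\mathcal L_{\bar U+\tilde V}V-BV=Q(x,\tilde V)+\rho(\bar U+\tilde V)G\Psi,\qquad V(0)=V^{(0)} .
$$

By the definition of $\mathcal S$, the first two formal derivatives of this linear problem are the $V^{(1)}$ and $V^{(2)}$ of the nonlinear one. So Lemmas 4 and 5 give a solution with $\|V\|_{X^3}\le C(\eta+C_1^2\eta^2)$. For $C_1$ large and then $\eta$ small, $V\in\mathcal S$.

Since $\nabla V$, $\tilde V$ and $\nabla\Psi$ are $O(\eta)$ in $L^\infty$, (3.3) shows that $\tilde V\mapsto V$ has Lipschitz constant $O(\eta)$ in $X^0$. Its fixed point is $V(\Psi)$.

*The second estimate.* The difference $W=V-V^\ell\in H^3(\Omega)$ satisfies

$$
\bar{\mathcal L}W-BW=(\bar{\mathcal L}-\mathcal L_{\bar U+V})V+Q(x,V)+(\rho(\bar U+V)-\bar\rho)G\Psi .
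$$

By (3.4) the right side is $O(\eta^2)$ in $Y^2$. By (4.1), $\|W(0)\|_{H^2}\le C(\sigma+\eta^2)$. Apply Lemma 3 with $m=2$. ∎

We also need a difference estimate. Let $(V^a,\Psi^a)$ and $(V^b,\Psi^b)$ satisfy (3.1) and the slip condition, with the same inlet values of $(u,w,S,K)$. Suppose their $C^1$ norms are at most a small $\epsilon$. Then $W=V^a-V^b$ and $\chi=\Psi^a-\Psi^b$ satisfy, pointwise,

$$
\begin{aligned}
\mathcal L_{\bar U+V^a}W-BW&=\bar\rho\,G\chi+O(\epsilon)(|W|+|\nabla\chi|),\\
W(0)&=(\rho_0\chi(0),0,0)+O(\epsilon)|\chi(0)|.
\end{aligned}\tag{4.4}
$$

By (3.3) and the trace theorem,

$$
\|W\|_{X^0}\le C\|\chi\|_{H^1(\Omega)}. \tag{4.5}
$$

Interpolating between (4.5) and (4.3) shows that $\Psi\mapsto V(\Psi)$ is continuous from a small ball of $\mathcal Y$ into $H^2(\Omega)$.

## 5. The elliptic problem

**Lemma 7.** Let $f\in H^2(\Omega)$, $g_0\in H^{5/2}(D)$ and $g_1\in H^{7/2-\iota}(D)$, with $\partial_ng_0=\partial_ng_1=0$ on $\partial D$. The problem

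$$
(\Delta-1)\Psi=f,\qquad \Psi_x(0)=g_0,\qquad \partial_x^\iota\Psi(L)=g_1,\qquad \partial_n\Psi|_\Sigma=0
$$

has a unique solution in $Y^4\cap C^2(\bar\Omega)$, and the solution operator is bounded into that space. Moreover, every $\chi\in H^2(\Omega)$ satisfying the homogeneous boundary conditions obeys

$$
\|\chi\|_{H^2(\Omega)}\le C\|(\Delta-1)\chi\|_{L^2(\Omega)}. \tag{5.1}
$$

*Proof.* Reflect $\chi$ evenly at $x=0$. At $x=L$ reflect it oddly if $\iota=0$ and evenly if $\iota=1$. Then (5.1) is the usual Neumann estimate on the smooth compact manifold $(\mathbb R/4L\mathbb Z)\times\bar D$. It implies uniqueness.

For existence, extend $f$ to $H^2((\mathbb R/2L\mathbb Z)\times D)$ and solve the Neumann problem there. The solution lies in $H^4\subset C^2$. On each cross-section, its trace and the trace of its $x$-derivative lie in $H^{7/2}$ and $H^{5/2}$ respectively, and both have zero normal derivative on $\partial D$. Subtracting this solution, we may assume $f=0$.

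Let $\Lambda=(1-\Delta_y)^{1/2}$ with Neumann conditions, and let $\mathcal D^s$ be the domain of $\Lambda^s$. Then $\mathcal D^s\subset H^s(D)$ for $s\ge0$. By [10, 11], $\mathcal D^s=H^s(D)$ for $0\le s<3/2$. Applying this to $(1-\Delta_y)g_0$ and $(1-\Delta_y)g_1$, we find that $\Lambda^{-1}g_0$ and $\Lambda^{-\iota}g_1$ belong to $\mathcal D^{13/4}$. Let $\Gamma$ be the sum of their norms in that space. The solution is

$$
\Psi=\frac{\cosh x\Lambda}{\cosh L\Lambda}\,g_1-\frac{\sinh (L-x)\Lambda}{\Lambda\cosh L\Lambda}\,g_0\qquad(\iota=0),
$$

$$
\Psi=\frac{\cosh x\Lambda}{\Lambda\sinh L\Lambda}\,g_1-\frac{\cosh (L-x)\Lambda}{\Lambda\sinh L\Lambda}\,g_0\qquad(\iota=1).
$$

Since $t^{3/4}e^{-xt}\le x^{-3/4}$ for $t>0$, we obtain for $0\le j\le4$

$$
\|\partial_x^j\Psi(x)\|_{\mathcal D^{4-j}}\le C\Gamma\big(x^{-3/4}+(L-x)^{-3/4}\big).
$$

This is integrable in $x$, so $\|\Psi\|_{Y^4}\le C\Gamma$. Finally, for $j\le2$ the function $\partial_x^j\Psi$ is bounded by $C\Gamma$ in $C([0,L];\mathcal D^{13/4-j})$, and $\mathcal D^{13/4-j}\subset C^{2-j}(\bar D)$. ∎

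We denote by $\mathcal G:H^2(\Omega)\to\mathcal Y$ the solution operator for $g_0=g_1=0$.

## 6. Proof of Theorem 1(b) and (c)

### 6.1 The linearized coupled problem

For $W=(\pi,\mathbf v,s)$ let $r(W)=\pi/\bar c^2-\bar\rho s/(\gamma S_0)$ be the linearized density. Call $(W,\chi)\in L^2(\Omega)\times H^2(\Omega)$ a *linearized solution* if

$$
\Delta\chi=r(W),\qquad \chi_x(0)=0,\qquad \partial_n\chi|_\Sigma=0,
$$

and $W$ solves (4.2) with $\Psi=\chi$ weakly. The latter means that

$$
\int_\Omega W\cdot(\bar{\mathcal L}-B)^*\phi=\int_\Omega\bar\rho\,G\chi\cdot\phi+\int_DA^0(\bar U(0))(\rho_0\chi(0),0,0)\cdot\phi(0) \tag{6.1}
$$

for all smooth $\phi$ that satisfy the slip condition and vanish at $x=L$. No exit condition is imposed on $\chi$.

**Lemma 8.** For a linearized solution there are constants $\alpha_j$ such that

$$
\int_D\chi(x,y)e_j(y)\,dy=\alpha_jh(x;\lambda_j)\quad\text{for all }j.
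$$

In particular, if $L\notin\mathcal R_\iota$ and $\partial_x^\iota\chi(L)=0$, then $\chi=0$.

*Proof.* Write $\mathbf v=(v,z)$ and put $\zeta=\int_Dz\cdot\nabla_ye_j$. In this proof $\pi,v,s,r,\chi$ denote the $e_j$-coefficients of the corresponding functions.

Test (6.1) with $(a_1e_j,a_2e_j,a_3\nabla_ye_j,a_4e_j)$, where $a_i=a_i(x)$. These functions satisfy the slip condition. It follows that $(\pi,v,\zeta,s)$ solves a nonsingular linear ODE system with initial value $(\rho_0\chi(0),0,0,0)$.

The last equation of this system is $\bar us'=0$. So $s=0$ and $\pi=\bar c^2r$. With $q=\bar\rho v+\bar ur$, the linearized mass, momentum and Poisson equations become

$$
q'=\bar\rho\zeta,\qquad (\bar uv+\pi/\bar\rho-\chi)'=0,\qquad \bar u\zeta'=\lambda_j(\chi-\pi/\bar\rho),\qquad \chi''=\lambda_j\chi+r .
$$

The second equation and the initial values give $\chi=\bar uv+\bar c^2r/\bar\rho$. Hence

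$$
\zeta'=\lambda_jv,\qquad r=\frac{\bar uq-\bar\rho\chi}{\bar u^2-\bar c^2},\qquad v=\frac{\bar u\chi-\bar c^2q/\bar\rho}{\bar u^2-\bar c^2}.
$$

So $(\chi,q)$ solves the differential equations in (1.4), with $q(0)=J\chi(0)/c_0^2$ and $\chi'(0)=q'(0)=0$. The claim follows with $\alpha_j=\chi(0)$. ∎

### 6.2 Existence

Let $L\notin\mathcal R_\iota$. Define $\mathcal K:\mathcal Y\to\mathcal Y$ by

$$
\mathcal K\Psi=\mathcal G\big(r(V^\ell(\Psi))-\Psi\big).
$$

The argument of $\mathcal G$ is bounded in $H^3(\Omega)$ by $C\|\Psi\|_{Y^4}$, and $H^3(\Omega)$ embeds compactly in $H^2(\Omega)$. So $\mathcal K$ is compact.

If $\Psi=\mathcal K\Psi$, then $(V^\ell(\Psi),\Psi)$ is a linearized solution with $\partial_x^\iota\Psi(L)=0$, and Lemma 8 gives $\Psi=0$. By the Fredholm alternative, $I-\mathcal K$ has a bounded inverse.

Let $\Psi_b$ be given by Lemma 7 with $f=b_0-b$, $g_0=E_{\rm en}-E_0$ and $g_1=\Phi_{\rm ex}-\bar\Phi^{(\iota)}(L)$. Set

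$$
\mathcal N(\Psi)=\rho(\bar U+V(\Psi))-\bar\rho-r(V^\ell(\Psi)),\qquad \mathcal F(\Psi)=(I-\mathcal K)^{-1}\big(\mathcal G\mathcal N(\Psi)+\Psi_b\big).
$$

By (4.3) and Taylor's formula, $\|\mathcal N(\Psi)\|_{H^2(\Omega)}\le C(\sigma+\eta^2)$. Hence

$$
\|\mathcal F(\Psi)\|_{Y^4}\le C_2\big(\sigma+\|\Psi\|_{Y^4}^2\big).
$$

For small $\sigma$, the map $\mathcal F$ therefore sends the closed ball of radius $2C_2\sigma$ in $\mathcal Y$ into itself. On this ball $\mathcal N$ is continuous into $H^2(\Omega)$ and bounded in $H^3(\Omega)$. So $\mathcal F$ is continuous with precompact image, and Schauder's theorem gives a fixed point $\Psi$.

With $U=\bar U+V(\Psi)$, the fixed point equation reads

$$
\Psi=\mathcal G(\rho(U)-\bar\rho-\Psi)+\Psi_b .
$$

Thus $\Phi=\bar\Phi+\Psi$ satisfies $\Delta\Phi=\rho(U)-b$ and its boundary conditions, and $(U,\Phi)$ solves (1.1)–(1.2). The estimate in (b) follows from (4.3) and Lemma 7. For small $\sigma$ it gives $p,S>0$ and $u>c$.

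### 6.3 Limits of differences

Let $(V_k^a,\Psi_k^a)$ and $(V_k^b,\Psi_k^b)$ be two sequences of classical solutions, written as perturbations, that tend to zero in $C^1(\bar\Omega)$. Assume that for each $k$ the two solutions have the same inlet data and the same $b$. For $t_k\ne0$ put

$$
W_k=(V_k^a-V_k^b)/t_k,\qquad \chi_k=(\Psi_k^a-\Psi_k^b)/t_k .
$$

**Lemma 9.** If $\chi_k$ is bounded in $H^2(\Omega)$, then a subsequence of $(W_k,\chi_k)$ converges weakly in $L^2\times H^2$ to a linearized solution.

*Proof.* By (4.5), $W_k$ is bounded in $L^2(\Omega)$, so a weakly convergent subsequence exists. Divide (4.4) by $t_k$, multiply by a test function as in (6.1), and integrate by parts. The wall term vanishes, since $V_k^a$, $W_k$ and the test function all satisfy the slip condition. The coefficients converge in $C^1$, and the error terms tend to zero in $L^2$. So the limit satisfies (6.1).

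Likewise $\Delta\chi_k=r(W_k)+o(1)$ in $L^2(\Omega)$. The inlet and wall conditions on $\chi_k$ pass to weak limits in $H^2$. ∎

### 6.4 Uniqueness

Let $L\notin\mathcal R_\iota$, and suppose that uniqueness fails for every $\delta>0$. Then there are sequences as in Section 6.3 whose two members are distinct and have the same exit data as well. By (4.5), $t_k:=\|\Psi_k^a-\Psi_k^b\|_{H^1(\Omega)}>0$. By (5.1) and (4.5),

$$
\|\chi_k\|_{H^2}\le C(\|W_k\|_{L^2}+\|\chi_k\|_{L^2})\le C .
$$

Lemma 9 and Rellich's theorem give a linearized solution with $\|\chi\|_{H^1}=1$ and $\partial_x^\iota\chi(L)=0$. This contradicts Lemma 8.

After decreasing $\sigma_0$, the solution of Section 6.2 lies in the uniqueness neighbourhood. This proves (b). ∎

### 6.5 Failure at resonant lengths

Suppose that solutions as in (c) exist along a sequence $\varepsilon_k\to0$. Compare them with the background, taking $t_k=\varepsilon_k$. Then $\chi_k$ and $\Delta\chi_k$ are bounded in $L^2(\Omega)$, and $\partial_x^\iota\chi_k(L)=e_j$.

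Apply (5.1) to $\chi_k-e_j$ if $\iota=0$, and to $\chi_k-x^2e_j/(2L)$ if $\iota=1$. This shows that $\chi_k$ is bounded in $H^2(\Omega)$. By Lemmas 9 and 8, a weak limit $\chi$ satisfies

$$
1=\int_D\partial_x^\iota\chi(L,y)\,e_j(y)\,dy=\alpha_j\,\partial_x^\iota h(L;\lambda_j)=0 .
$$

This contradiction proves (c). ∎

## 7. Rectangular nozzles and scope

Let $D=\prod_i(0,\ell_i)$ be a rectangle. Reflect the data to the torus $\prod_i\mathbb R/2\ell_i\mathbb Z$, taking $w_i$ odd in $y_i$ and all other quantities even in $y_i$. The eigenvalues of this torus are, as a set, the Neumann eigenvalues of the rectangle, so the two resonant sets agree.

Suppose that $L$ is nonresonant and that the reflected data have $\sigma\le\sigma_0$. The latter holds for sufficiently small data satisfying the hypotheses of [1] or [2]. Theorem 1(b) gives a solution on the torus. By uniqueness it has the same reflection symmetries, so it satisfies the wall conditions on the rectangle. Thus the existence statement and the estimate in Theorem 1(b) also hold for rectangular nozzles, with vorticity.

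The constants in Theorem 1(b) depend on $L$, and no uniformity as $L\to T$ is claimed. In two dimensions, [1] obtains one more derivative of $S$ from smoother inlet entropy by means of a stream function. We have not pursued that refinement.
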